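\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ubox}{\overline{\dim}_B}
\newcommand{\nt}[1]{\|#1\|_{\R/\Z}}

\title[Quantitative singularity by counting]{Quantitative singularity of
spectral measures near the arithmetic transition through counting of
generalized eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Jitomirskaya, Liu and Tcheremchantsev
on the packing dimension of spectral measures of the supercritical almost
Mathieu operator. The proof covers the generalized eigenvalues by small
intervals around eigenvalues of finite matrices, using only the trace of the
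transfer matrix at Liouville scales. It also improves the bound
$2(1-\ln\lambda/\beta)$ to $1-\ln\lambda/\beta$, and gives the same bound for
the multifractal dimensions of all orders greater than one.
\end{abstract}
\maketitle

\section{Introduction}

When the Lyapunov exponent of a quasiperiodic operator is positive, its
spectral type is decided by arithmetic. The basic example is the almost Mathieu
operator on $\ell^2(\Z)$,
\begin{equation}\label{amo}
(Hu)(m)=u(m+1)+u(m-1)+2\lambda\cos2\pi(\theta+m\alpha)\,u(m),
\end{equation}
with coupling $\lambda>1$, irrational frequency $\alpha$ and phase $\theta$. Its
Lyapunov exponent on the spectrum is $\ln\lambda$. This rate competes with
\[
\beta=\beta(\alpha)=\limsup_{n\to\infty}\frac{\ln q_{n+1}}{q_n},
\]
where $p_n/q_n$ are the convergents of $\alpha$. For almost every phase, the
spectrum is pure point if $\ln\lambda>\beta$ and singular continuous if
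$\ln\lambda<\beta$ \cite{ayz,jl}. Both types occur when $\ln\lambda=\beta$
\cite{ajz}. The transition for arbitrary phases was recently determined in
\cite{jl26}.

The Hausdorff dimension of the spectral measures vanishes on both sides of the
transition \cite{jlast}. The packing dimension carries more information.
Jitomirskaya and Zhang \cite{jz} showed that it is close to $1$ when
$\beta\gg\ln\lambda$. Jitomirskaya, Liu and Tcheremchantsev
\cite[Theorem 1.1]{jlt} proved, for $\alpha$-Diophantine phases, that it is $0$
when $\ln\lambda\ge\beta$ and at most $2(1-\ln\lambda/\beta)$ otherwise. Levi
\cite{levi} carried their method and their bound over to monotone potentials.

The proof in \cite{jlt} starts from the Green function and Lagrange
interpolation estimates of \cite{jl}. These give partial localization of
generalized eigenfunctions and growth estimates for all solutions. Power-law
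subordinacy turns the latter into bounds on half-line and then whole-line
$m$-functions, and a criterion for Borel transforms converts those into a
dimension bound. Here we replace this chain by a direct count of energies.

As in \cite{jlt}, a phase $\theta$ is called $\alpha$-Diophantine if for some
$\kappa,\nu>0$,
\begin{equation}\label{dc}
\nt{2\theta-k\alpha}\ge\kappa|k|^{-\nu}\quad\text{for all }k\in\Z\setminus\{0\},
\end{equation}
where $\nt{x}=\operatorname{dist}(x,\Z)$. Let $\mu_\varphi$ be the spectral
measure of $\varphi\in\ell^2(\Z)$. The dimensions below are defined in Section
\ref{sec:dim}.

\begin{theorem}\label{main}
Let $\lambda>1$, let $\alpha$ be irrational, and let $\theta$ be
$\alpha$-Diophantine. For every $\varphi\in\ell^2(\Z)$:
\begin{description}
\item[Case 1] if $\lambda\ge e^{\beta}$, then $\dim_P^+(\mu_\varphi)=0$;
\item[Case 2] if $\lambda<e^{\beta}$, then
$\dim_P^+(\mu_\varphi)\le1-\dfrac{\ln\lambda}{\beta}$.
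\end{description}
\end{theorem}

\begin{remark}\leavevmode
\begin{itemize}
\item Theorem \ref{main} contains \cite[Theorem 1.1]{jlt}. Assuming $\lambda>1$
loses nothing: for $\lambda\le1$ the bound in Case 2 of that theorem is at
least $2$, and the critical coupling $\lambda=1$ is expressly left aside there.
\item It was suggested in \cite{jlt} that the factor $2$ might not be sharp.
Without it, the bound is nontrivial for all $\lambda>1$ and all $\beta<\infty$.
We do not prove a matching lower bound.
\end{itemize}
\end{remark}

Put $d=0$ in Case 1 and $d=1-\ln\lambda/\beta$ in Case 2. The same number bounds
the multifractal dimensions.

\begin{theorem}\label{multi}
Under the assumptions of Theorem \ref{main}, $D^+_{\mu_\varphi}(s)\le d$ for
every $\varphi\ne0$ and every $s>1$.
\end{theorem}

For $0<\ln\lambda\le\beta$, this improves the bound
$(2\beta-2\ln\lambda)/(2\beta-\ln\lambda)$, obtained for $s\ge3/2$ in
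\cite[Theorem 1.2]{jlt}.

Both theorems come from a statement about sets. Write
$U(m)=(u(m),u(m-1))^{\mathsf T}$. For an integer $K\ge1$, let $S_K$ be the set
of $E$ in the spectrum $\Sigma$ of $H$ for which $Hu=Eu$ has a solution with
\begin{equation}\label{gen}
\|U(0)\|=1,\qquad\|U(m)\|\le K(1+|m|)^K\quad(m\in\Z).
\end{equation}

\begin{theorem}\label{box}
Under the assumptions of Theorem \ref{main}, the upper box dimension of each
$S_K$ is at most $d$.
\end{theorem}

The exponent arises as follows. Suppose that $q=q_n$ and
$q_{n+1}\approx e^{\beta q}>\lambda^q$. The $q$-step transfer matrix has a
subexponential trace at the origin, because $u$ is polynomially bounded. By
Chambers' formula, the trace then changes by about $\lambda^q/q_{n+1}$ per site.
Once it is large, the three-term relation behind Gordon's lemma forces $u$ to
decay. So $E$ is extremely close to an eigenvalue of a single box of size about
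$q_{n+1}\lambda^{-q}$. The same formula confines $E$ to $q$ intervals of length
about $\lambda^{-q}$. The two counts agree at resolution $1/q_{n+1}$, where they
give $q_{n+1}\lambda^{-q}\approx q_{n+1}^{\,d}$. A crude estimate handles all
other resolutions.

That generalized eigenfunctions decay beyond distance $q_{n+1}\lambda^{-q}$ is
the partial localization discovered in \cite{jlt}; we give a different proof of
the weak form we need. The two estimates in Lemma \ref{trace} are versions of
Gordon's argument \cite{gordon}, in the sharp form used in \cite{ayz,jl}, and of
Chambers' formula \cite{chambers}. Chambers' formula was used to obtain
hyperbolicity along long pieces of a Liouville orbit in \cite{alsz}. The role of
$\nt{2q_n\theta}$ as the measure of phase resonance also appears in \cite{jl26}.
Lemma \ref{crude} combines Herman's use of the top Fourier coefficient
\cite{herman} with an orbit density argument of the kind used in \cite{jlast}.
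No result of these papers is assumed. Besides textbook facts, we use only
Schnol's theorem and the upper bound \eqref{upper} on transfer matrices.

\section{Preliminaries}

\subsection{Fractal dimensions}\label{sec:dim}
For a bounded set $X\subset\R$, let $N(X,r)$ be the least number of closed
intervals of radius $r$ that cover $X$. The upper box dimension of $X$ is
\[
\ubox X=\limsup_{r\to0+}\frac{\ln N(X,r)}{\ln(1/r)}.
\]
The packing dimension satisfies \cite[Chapter 3]{falconer}
\begin{equation}\label{pack}
\dim_P\Big(\bigcup_{K\ge1}X_K\Big)\le\sup_{K\ge1}\ubox X_K .
\end{equation}
For a finite Borel measure $\mu$, one sets
\begin{gather*}
\dim_P^+(\mu)=\inf\{\dim_PX:\ X\text{ Borel},\ \mu(\R\setminus X)=0\},\\
D_\mu^+(s)=\limsup_{r\to0+}
\frac{\ln\sum_{j\in\Z}\mu\big([jr,(j+1)r)\big)^s}{(s-1)\ln r}.
\end{gather*}

\subsection{Notation}
We fix $\lambda>1$, $\alpha$, $\theta$ and $K$, and use the following
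conventions.
\begin{itemize}
\item $S=S_K$. For $E\in S$, $u$ is a solution satisfying \eqref{gen}.
\item $p=p_n$, $q=q_n$, $Q=q_{n+1}$ and $h=q\alpha-p$.
\item $e^{o(q)}$ denotes a factor that is at most $e^{\varepsilon q}$ for every
$\varepsilon>0$ once $q$ is large. This factor, and the meaning of ``large'',
never depend on $E$, $u$, a site $m$ or a point $x\in\R$.
\end{itemize}
We recall that $p$ and $q$ are coprime, and that
\begin{equation}\label{cf}
\frac1{2Q}\le|h|\le\frac1Q,\qquad
\nt{j\alpha}\ge\frac1{2q}\quad(0<|j|<q).
\end{equation}
In particular,
\begin{equation}\label{rat}
|j\alpha-jp/q|\le1/Q\qquad(0\le j\le q).
\end{equation}

\subsection{Transfer matrices and the Lyapunov exponent}
Let
\[
A(x)=\begin{pmatrix}E-2\lambda\cos2\pi x&-1\\1&0\end{pmatrix},\qquad
A_k(x)=A(x+(k-1)\alpha)\cdots A(x),
\]
with $A_0=I$. Solutions of $Hu=Eu$ satisfy $U(m+k)=A_k(\theta+m\alpha)U(m)$.

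For $E\in\Sigma$, Bourgain and Jitomirskaya \cite{bj} proved that
$\frac1k\int_0^1\ln\|A_k(x)\|\,dx\to\ln\lambda$. By Furman's theorem
\cite{furman} on continuous cocycles over uniquely ergodic maps, it follows that
$\limsup_k\frac1k\max_x\ln\|A_k(x)\|\le\ln\lambda$. Thus, given
$\varepsilon>0$ and $E\in\Sigma$, we have
$\max_x\|A_k(x)\|<\lambda^ke^{\varepsilon k}$ for some $k$, and this inequality
persists for nearby energies. Submultiplicativity and compactness of $\Sigma$
give $\|A_k(x)\|\le C_\varepsilon\lambda^ke^{\varepsilon k}$ for all $k\ge0$,
$x\in\R$ and $E\in\Sigma$. Hence
\begin{equation}\label{upper}
\|A_k(x)\|\le e^{o(q)}\lambda^k\qquad(0\le k\le q,\ E\in\Sigma).
\end{equation}
Replacing the $q$ factors of $A_q$ one at a time, we also get
\begin{equation}\label{lip}
\|A_q(x)-A_q(x')\|\le e^{o(q)}\lambda^q|x-x'|.
\end{equation}

\subsection{Generalized eigenvalues}
Schnol's theorem \cite{ber} states that for $\mu_\varphi$-almost every $E$, the
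equation $Hu=Eu$ has a nonzero polynomially bounded solution. Thus every
$\mu_\varphi$ is carried by $\bigcup_KS_K$. Each $S_K$ is compact, since
\eqref{gen} is preserved under pointwise limits.

Let $H_{(a,b)}$ be the restriction of $H$ to the sites $a<m<b$. If $E\in S$,
$a\le-2$ and $b\ge1$, then
\begin{equation}\label{cut}
\operatorname{dist}\big(E,\sigma(H_{(a,b)})\big)\le|u(a)|+|u(b)|.
\end{equation}
Indeed, the restriction of $u$ to $(a,b)$ has norm at least $1$, and
$E-H_{(a,b)}$ maps it to $u(a)\delta_{a+1}+u(b)\delta_{b-1}$.

\section{A covering at every scale}

\begin{lemma}\label{crude}
Let $c=\frac1{70}\ln\lambda$. For all large $n$, $N(S,e^{-cq})\le2q^3$.
\end{lemma}

\begin{proof}
Let $E\in S$, $k=\lfloor q/60\rfloor$ and $\ell=2k+1$. Denote by $P_j(x)$ the
upper left entry of $A_j(x)$. It is the determinant of $E-H$ on $[0,j-1]$ at
phase $x$. Cramer's rule on $[m-k,m+k]$ gives
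\begin{equation}\label{cramer}
\begin{split}
P_\ell(\theta+(m-k)\alpha)\,u(m)={}&P_k(\theta+(m+1)\alpha)\,u(m-k-1)\\
&+P_k(\theta+(m-k)\alpha)\,u(m+k+1).
\end{split}
\end{equation}

The trigonometric polynomial $P_\ell$ has degree $\ell$, and its top coefficient
has modulus $\lambda^\ell$. So $\|P_\ell\|_\infty\ge\lambda^\ell$. By
Bernstein's inequality $\|P_\ell'\|_\infty\le2\pi\ell\|P_\ell\|_\infty$, we have
$|P_\ell|\ge\lambda^\ell/2$ on an interval of radius $1/(4\pi\ell)\ge2/q$. By
\eqref{rat}, any $q$ consecutive points of an orbit of the rotation by $\alpha$
come within $\frac1{2q}+\frac1Q<\frac2q$ of every point of $\R/\Z$. Hence there
are $a\in[-q-1,-2]$ and $b\in[1,q]$ such that
$|P_\ell(\theta+(m-k)\alpha)|\ge\lambda^\ell/2$ for $m=a$ and $m=b$.

By \eqref{cramer}, \eqref{upper} and \eqref{gen},
\[
|u(a)|+|u(b)|\le e^{o(q)}\lambda^{-k}\le e^{-cq}.
\]
By \eqref{cut}, $E$ is within $e^{-cq}$ of an eigenvalue of $H_{(a,b)}$. There
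are $q^2$ possible pairs $(a,b)$, and each $H_{(a,b)}$ has at most $2q$
eigenvalues.
\end{proof}

\section{Partial localization and coverings at Liouville scales}

Let $T(x)=\tr A_q(x)$. It is a real trigonometric polynomial of degree $q$, and
we write $T(x)=\sum_{|j|\le q}T_je^{2\pi ijx}$.

\begin{lemma}\label{trace}
For $E\in S$, $m\in\Z$ and $x\in\R$,
\begin{gather}
\|U(m+q)+U(m-q)-T(\theta+m\alpha)U(m)\|
\le e^{o(q)}\frac{\lambda^q}{Q}\|U(m)\|,\label{gordon}\\
|T(x)-T_0+2\lambda^q\cos2\pi qx|\le e^{o(q)}\frac{\lambda^q}{Q}.\label{chambers}
\end{gather}
\end{lemma}

\begin{proof}
Let $B=A_q(\theta+m\alpha)$ and $\tilde B=A_q(\theta+m\alpha-h)$. Then
$U(m+q)=BU(m)$ and $U(m-q)=\tilde B^{-1}U(m)$. Since $B+B^{-1}=(\tr B)I$, the
vector on the left of \eqref{gordon} is $(\tilde B^{-1}-B^{-1})U(m)$. In
$SL(2,\R)$ one has $\|\tilde B^{-1}-B^{-1}\|=\|\tilde B-B\|$, so \eqref{gordon}
follows from \eqref{lip} and \eqref{cf}.

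By cyclicity of the trace,
\[
T(x+\alpha)-T(x)=\tr\big[(A(x+h)-A(x))A_{q-1}(x+\alpha)\big].
\]
Taking Fourier coefficients and using \eqref{upper}, we get
$|T_j|\,|e^{2\pi ij\alpha}-1|\le e^{o(q)}\lambda^q/Q$. By \eqref{cf}, this gives
$|T_j|\le e^{o(q)}\lambda^q/Q$ for $0<|j|<q$. The top coefficient is
\[
T_q=\prod_{j=0}^{q-1}(-\lambda e^{2\pi ij\alpha})
=(-1)^{q+p(q-1)}\lambda^qe^{\pi i(q-1)h}=-\lambda^qe^{\pi i(q-1)h},
\]
because $p$ and $q$ are not both even. Thus
$|T_{\pm q}+\lambda^q|\le\pi q\lambda^q/Q$, and \eqref{chambers} follows.
\end{proof}

\begin{lemma}\label{liouville}
Let $\theta$ be $\alpha$-Diophantine and fix $0<\varepsilon<\ln\lambda$. Put
\[
\eta=\lambda^{-q}+Q^{-1},\qquad w=e^{\varepsilon q}\eta.
\]
For all large $n$ such that $Q\ge e^{2\varepsilon q}$,
\[
\text{\rm(a)}\quad N(S,w)\le q,\qquad\qquad
\text{\rm(b)}\quad N(S,e^{-q^2})\le8wQ.
\]
\end{lemma}

\begin{proof}
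Note that $w$ is exponentially small in $q$. Choose $1\le k\le q$ so that $kp$
is congruent modulo $q$ to an integer nearest to $2q\theta$. By \eqref{dc} and
\eqref{rat},
\[
\kappa q^{-\nu}\le\nt{2\theta-k\alpha}\le q^{-1}\nt{2q\theta}+Q^{-1}.
\]
Since $Q\ge e^{2\varepsilon q}$, for large $n$ we obtain
\begin{equation}\label{phase}
\nt{2q\theta}\ge q^{-\nu}.
\end{equation}

Let $E\in S$. By \eqref{gordon} with $m=0$ and \eqref{gen},
$|T(\theta)|\le e^{o(q)}\lambda^q\eta$. Suppose that $qx\equiv q\theta+y\pmod1$.
Subtracting \eqref{chambers} at $\theta$ from \eqref{chambers} at $x$, we get
\begin{equation}\label{key}
\big|T(x)-4\lambda^q\sin(\pi y)\sin\pi(2q\theta+y)\big|\le e^{o(q)}\lambda^q\eta.
\end{equation}
By \eqref{phase}, on the interval $|y|\le6w$ the function $\sin\pi(2q\theta+y)$
has constant sign and modulus at least $q^{-\nu}$. If also $|y|\ge w/2$, then
the product of sines in \eqref{key} has modulus at least
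$q^{-\nu}e^{\varepsilon q}\eta$, and so it dominates the error. Therefore
\begin{equation}\label{large}
|T(x)|\ge e^{\varepsilon q/2}\lambda^q\eta\qquad\text{if }w/2\le|y|\le6w,
\end{equation}
and $T(\theta+w/q)$ and $T(\theta-w/q)$ have opposite signs.

\smallskip
(a) Let $F(x)$ be the Hermitian $q\times q$ matrix given by \eqref{amo} at phase
$x$ on the sites $0,\dots,q-1$, with boundary conditions $u(q)=iu(0)$ and
$u(q-1)=iu(-1)$. By the sign change, $T(x_0)=0$ for some $x_0$ with
$|x_0-\theta|\le w/q$. Then $i$ is an eigenvalue of $A_q(x_0)$, so $E$ is an
eigenvalue of $F(x_0)$. Since
\[
\|F(x_0)-F(\theta)\|\le4\pi\lambda w/q\le w,
\]
$E$ is within $w$ of one of the $q$ eigenvalues of $F(\theta)$. This matrix does
not depend on $E$.

\smallskip
(b) Let $M=\lceil wQ/q\rceil$. Since $wQ\ge e^{\varepsilon q}$, we have
$M\ge q^3$ and $wQ\le Mq\le2wQ$. Let $M\le|j|\le3M$ and $x=\theta+jq\alpha$. We
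may take $y=jqh$, and then $w/2\le|y|\le6w$ by \eqref{cf}. Put
$\rho_j=\|U(jq)\|$. By \eqref{gordon} with $m=jq$ and \eqref{large},
\[
\big(e^{\varepsilon q/2}-e^{o(q)}\big)\lambda^q\eta\,\rho_j
\le\rho_{j-1}+\rho_{j+1}.
\]
As $\lambda^q\eta\ge1$, it follows that
\[
\rho_j\le\tfrac12\max\{\rho_{j-1},\rho_{j+1}\}\qquad(M\le|j|\le3M).
\]
Iterating $M$ times from $j=\pm2M$, and using \eqref{gen} and $M\ge q^3$, we get
\[
|u(\pm2Mq)|\le2^{-M}K(1+3Mq)^K\le\tfrac12e^{-q^2}.
\]
By \eqref{cut}, $E$ is within $e^{-q^2}$ of an eigenvalue of $H_{(-2Mq,2Mq)}$.
This matrix does not depend on $E$, and its size is less than $4Mq\le8wQ$.
\end{proof}

\section{Proof of Theorems \ref{main}, \ref{multi} and \ref{box}}

\begin{proof}[\bf Proof of Theorem \ref{box}]
If $\beta=\infty$, then $d=1$ and there is nothing to prove. Let $\beta<\infty$.
Fix $\delta,\gamma\in(0,1)$ with $\gamma\beta<\ln\lambda$. For large $n$ we have
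$Q^\gamma\le\lambda^q$, so $\eta\le2Q^{-\gamma}$. Given a small $r>0$, choose
$n$ such that
\[
e^{-cQ}\le r<e^{-cq},
\]
with $c$ from Lemma \ref{crude}. Note that $n\to\infty$ as $r\to0$.

Suppose first that $Q\le r^{-\delta}$. Lemma \ref{crude} at index $n+1$ gives
\[
N(S,r)\le2Q^3\le2r^{-3\delta}.
\]

Suppose now that $Q>r^{-\delta}$. Then $Q>e^{c\delta q}$, so Lemma
\ref{liouville} applies with $\varepsilon=c\delta/2$. Moreover,
$r>Q^{-1/\delta}\ge e^{-q^2}$ for large $n$, because $\beta<\infty$. Let
$R=\min\{1/r,Q\}$. Subdividing the intervals in (a), or using (b), we obtain
\[
N(S,r)\le\min\{q(1+w/r),\,8wQ\}\le8q(1+wR).
\]
Here $q\le c^{-1}\ln(1/r)$ and
\[
wR\le2e^{\varepsilon q}Q^{-\gamma}R\le2e^{\varepsilon q}R^{1-\gamma}
\le2r^{-\delta/2}r^{-(1-\gamma)}.
\]
Hence $N(S,r)\le r^{-(1-\gamma+\delta)}$ for small $r$.

The two cases give $\ubox S\le\max\{3\delta,\,1-\gamma+\delta\}$. It remains to
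let $\delta\to0$ and $\gamma\uparrow1-d$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
The Borel set $\bigcup_KS_K$ carries $\mu_\varphi$. By Theorem \ref{box} and
\eqref{pack}, its packing dimension is at most $d$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{multi}]
Choose $K$ with $\mu_\varphi(S_K)>0$. At most $3N(S_K,r)$ of the intervals
$[jr,(j+1)r)$ meet $S_K$. By H\"older's inequality,
\[
\sum_{j\in\Z}\mu_\varphi\big([jr,(j+1)r)\big)^s
\ge\mu_\varphi(S_K)^s\big(3N(S_K,r)\big)^{1-s}.
\]
Therefore $D^+_{\mu_\varphi}(s)\le\ubox S_K\le d$.
\end{proof}

\end{document}
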